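\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bo}{BO\langle n+1\rangle}
\newcommand{\om}{\Omega^{O\langle n+1\rangle}}

\begin{document}

\title[Free cyclic actions of arbitrary order]{Free cyclic group actions of arbitrary order on highly-connected $2n$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify smooth orientation-preserving free $\z/m$-actions on $\sharp g(S^n\times S^n)\sharp\Sigma$, $n\ge3$, with no condition on the prime factors of $m$. The invariants are the normal type of the quotient and a bordism class. We determine which values occur, and show that they determine the action except for an ambiguity of order at most two when $g=1$, $n$ is odd and $8\mid m$. The ambiguity occurs for some $m$ precisely when $n$ is odd and there is no framed $2n$-manifold of Kervaire invariant one. If $p^2-p-2\ge n$ for all primes $p\mid m$, we give a closed formula for the number of actions.
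\end{abstract}

\maketitle

\section{Introduction to the main results}

Wall's classification of $(n-1)$-connected $2n$-manifolds \cite{Wall62} makes it natural to ask for a classification of their finite symmetries. Write $W_g=\sharp g(S^n\times S^n)$ and let $\Sigma$ be a homotopy $2n$-sphere. Free $\z/m$-actions on $W_g\sharp\Sigma$ were studied by Su and Yang \cite{SY}. They showed that $m$ must divide $g+(-1)^n$, and classified the actions for $n=3$. For $n\ge4$ they proved that the Pontrjagin classes of the quotient identify the set of actions with $(\z/m)^{[n/4]}$, provided that every prime factor $p$ of $m$ exceeds a constant $C(n)$. This hypothesis forces $p>(n+3)/2$. Under the same bound Thatcher \cite{Th} had determined the homotopy types of the quotients of $S^n\times S^n$ by $\z/p$. For earlier work on free involutions see \cite[\S3]{CH} and the references there. The purpose of this paper is to remove the hypothesis on the primes.

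\medskip
\noindent{\bf Convention.} Throughout, $n\ge3$, $m\ge2$ and $G=\z/m$. An action means a smooth free action preserving the orientation. Conjugations preserve the orientation.
\medskip

We begin with the invariants. Let $P$ be the $n$-th Postnikov stage of $BSO$, so that the fiber of $BSO\to P$ is the $n$-connected cover $\bo$. Consider the finite abelian groups
$$T=[BG,P],\qquad A=[BG,\Omega P].$$
For $\gamma\in T$ let $B_\gamma$ be the homotopy pull-back of $BG\to P\leftarrow BSO$. The group $A$ acts on the normal bordism group $\Omega_{2n}(B_\gamma)$, and passing to the $G$-cover gives an $A$-invariant homomorphism $\tr\colon\Omega_{2n}(B_\gamma)\to\om_{2n}$. The quotient of an action has normal $(n-1)$-type $B_\gamma$ for a unique $\gamma$, and its bordism class is well defined modulo $A$ (\S\ref{subsec:type}). This gives a map
$$\Phi\colon\{\text{conjugacy classes of $G$-actions on }W_g\sharp\Sigma\}\longrightarrow\coprod_{\gamma\in T}\tr^{-1}[\Sigma]/A.$$
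When $n$ is odd and $m$ is even, each element of the target has an Arf invariant $\kappa\in\{0,1,\infty\}$, defined in \S\ref{subsec:quad} by counting double points of immersed $n$-spheres.

\begin{thm}\label{thm:main}
Let $n\ge3$, and let $m\ge2$ be any divisor of $g+(-1)^n$.
\begin{enumerate}
\item If $n$ is even, or $m$ is odd, or $g>1$, then $\Phi$ is a bijection.
\item If $n$ is odd, $m$ is even and $g=1$, then the image of $\Phi$ consists of the elements with $\kappa\ne1$. Such an element has exactly one preimage unless
$$8\mid m,\qquad\kappa=0\qquad\text{and}\qquad n\notin\{3,7,15,31,63\}.$$
In that case it has at most two, and they are topologically conjugate.
\end{enumerate}
\end{thm}

The exception cannot be removed.

\begin{thm}\label{thm:sharp}
Let $n$ be odd, $n\notin\{3,7,15,31,63\}$. There is an integer $a(n)$ such that, whenever $2^{a(n)}\mid m$, there are two $G$-actions on $S^n\times S^n$ which have the same image under $\Phi$ but are not smoothly conjugate. Consequently, for a given $n\ge3$, the map $\Phi$ is injective for all $m$, $g$ and $\Sigma$ if and only if $n$ is even or $n\in\{3,7,15,31,63\}$.
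\end{thm}

We can evaluate the target of $\Phi$ once the prime factors of $m$ exceed roughly $\sqrt n$.

\begin{thm}\label{thm:count}
Suppose that $m\mid g+(-1)^n$ and that $p^2-p-2\ge n$ for every prime $p\mid m$. Then for every $\Sigma$ the number of conjugacy classes of $G$-actions on $W_g\sharp\Sigma$ is
$$m^{[n/4]}\prod_{p^a\,\|\,m}\Biggl(1+\frac{p-1}{p}\sum_{i=1}^{[n/(2p-2)]}\min(a,i)\Biggr).$$
\end{thm}

\begin{rem}
The number of actions of each normal type is given in Proposition \ref{prop:K}. In the range of \cite{SY} the sums are empty and we recover $m^{[n/4]}$. As soon as one sum is non-empty, the Pontrjagin classes no longer classify. For example, $\z/3$ has five actions on $\sharp2(S^4\times S^4)$, while $p_1$ takes three values.
\end{rem}

The next two corollaries extend the geometric description and the existence theorem of \cite{SY}.

\begin{cor}\label{cor:module}
For every action, $H_n(W_g\sharp\Sigma)$ is isomorphic to $\z^2\oplus\z[G]^{2r}$ if $n$ is odd, and to $I^2\oplus\z[G]^{2r}$ if $n$ is even, where $I$ is the augmentation ideal. In case {\rm(1)} of Theorem \ref{thm:main}, every action on $W_{g+m}\sharp\Sigma$ is the equivariant connected sum of a unique action on $W_g\sharp\Sigma$ with $m$ copies of $S^n\times S^n$.
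\end{cor}

\begin{cor}\label{cor:exist}
Let $m$ be square-free, and assume $g>1$ if $m$ is even and $n$ is odd. Then for every $\Sigma$, the manifold $W_g\sharp\Sigma$ has a $G$-action if and only if $m\mid g+(-1)^n$.
\end{cor}

\begin{rem}
Two things are not done here. We do not decide for every exceptional class in Theorem \ref{thm:main}(2) whether it has one preimage or two. Nor do we evaluate the bordism groups outside the range of Theorem \ref{thm:count}, where they involve the cokernel of $J$.
\end{rem}

As in \cite{SY}, the starting point is Kreck's modified surgery \cite{Kreck}, which classifies the quotients up to connected sum with copies of $S^n\times S^n$. The general cancellation theorems for finite fundamental groups (\cite[Corollary 4]{Kreck}, \cite[Theorem 1.1]{CS}) leave two such summands. We have to remove all of them. There are three steps.
\begin{enumerate}
\item We find the stable equivariant intersection form of an arbitrary quotient. This yields a smallest model in each bordism class.
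\item We cancel down to the model. We use transvections, in the tradition of Bass \cite{Bass} and Hambleton--Kreck \cite{HK}, together with an explicit chain of $s$-cobordisms.
\item For $n$ odd and $g=1$ an obstruction in $L^s_{2n+1}(G)$ remains. We analyze it by determinants modulo $8$.
\end{enumerate}

\medskip
\noindent{\bf Structure of the paper.} The invariants are set up in \S\ref{sec:prel} and the models are constructed in \S\ref{sec:model}. Theorem \ref{thm:main} and the corollaries are proved in \S\ref{sec:ob}, and Theorem \ref{thm:sharp} in \S\ref{sec:sharp}. The Appendix contains the bordism computation which gives Theorem \ref{thm:count}.

\section{The normal type and the quadratic module}\label{sec:prel}

\subsection{The normal $(n-1)$-type and normal bordism class}\label{subsec:type}
A \emph{marked manifold} is a closed connected oriented smooth $2n$-manifold $M$ with an identification $\pi_1(M)=G$, such that $\widetilde M$ is $(n-1)$-connected and the normal Gauss map $\nu$ is zero on $\pi_n(M)$. An \emph{isomorphism}, written $\cong$, is a diffeomorphism preserving the orientation and the identification. Conjugacy classes of actions correspond to isomorphism classes of marked manifolds with universal cover $W_g\sharp\Sigma$.

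The classifying map $c\colon M\to BG$ is $n$-connected and $M\to P$ is zero on $\pi_n$. By obstruction theory, $M\to P$ is homotopic to $\gamma\circ c$ for a unique $\gamma\in T$. The map $B_\gamma\to BG\times BSO$ is a principal $\Omega P$-fibration. So $A$ acts on it by fiber homotopy equivalences, and $A=[M,\Omega P]$ permutes the lifts of $(c,\nu)$ transitively. Each lift is $n$-connected. Thus $M$ determines an $A$-orbit $[M]$ in $\Omega_{2n}(B_\gamma)$.

\begin{lem}\label{lem:stable}
Every element of $\Omega_{2n}(B_\gamma)$ is represented by a marked manifold. Two marked manifolds $M,M'$ have the same $\gamma$ and the same orbit if and only if $M\sharp W_k\cong M'\sharp W_l$ for some $k,l$. Finally, $\widetilde M\cong W_g\sharp\Sigma$ for some $g$ if and only if $\tr[M]=[\Sigma]$.
\end{lem}

\begin{proof}
The first statement is surgery below the middle dimension, and the second is \cite[Theorem 2]{Kreck}. If $\tr[M]=[\Sigma]$, the same theorem gives $\widetilde M\sharp W_k\cong W_l\sharp\Sigma$. The quadratic form of $\widetilde M$ is then stably hyperbolic, hence hyperbolic, and so $\widetilde M\cong W_g\sharp\Sigma'$ for some homotopy sphere $\Sigma'$ \cite{Wall62}. The inertia group of $W_l$ is trivial \cite{Kos}, so $\Sigma'=\Sigma$. The converse is clear.
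\end{proof}

\subsection{Quadratic modules}\label{subsec:quad}
Let $t$ generate $G$, and let $\Lambda=\z[G]$ with the involution $\bar t=t^{-1}$. Let $\ep\colon\Lambda\to\z$ be the augmentation, and put
$$N=1+t+\dots+t^{m-1},\qquad\eta=t+t^{-1},\qquad\Gamma=\{r-(-1)^n\bar r\mid r\in\Lambda\}.$$
For $m$ even put $t_0=t^{m/2}$, and let $\chi\colon\Lambda\to\z$ be the ring map with $\chi(t)=-1$. The corresponding local system is $\z^\chi$.

For a marked manifold $M$, represent the elements of $Q(M)=\pi_n(M)$ by immersions with trivial normal bundle. Intersections and self-intersections \cite[\S5]{Wall} give a $(-1)^n$-hermitian form $\lambda$, which we take linear in the first variable, and a function $\mu\colon Q(M)\to\Lambda/\Gamma$ with
\begin{gather*}
\mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y),\qquad\mu(rx)=r\bar r\mu(x),\\
\lambda(x,x)=\mu(x)+(-1)^n\overline{\mu(x)}.
\end{gather*}
For $n=3,7$ the target of $\mu$ is $\Lambda/(\Gamma+\z)$ instead \cite[\S5]{Kreck}. We call $x$ \emph{isotropic} if $\mu(x)=0$. Let $H$ be the free module on isotropic $e,f$ with $\lambda(e,f)=1$, so that $Q(M\sharp W_1)=Q(M)\perp H$. For $n$ odd let $H'$ be the free module on $e',f'$ with $\lambda(e',f')=\mu(e')=\mu(f')=1$.

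Let $n$ be odd and $m$ even. If $n\ne3,7$, then $\ep\mu\colon Q(M)\to\z/2$ is a quadratic function. Put $\kappa(M)=\infty$ if it is non-zero on the radical of $\ep\lambda\bmod2$, and let $\kappa(M)\in\{0,1\}$ be its Arf invariant otherwise. For $n=3,7$ put $\kappa(M)=\infty$. By Lemma \ref{lem:stable}, $\kappa(M)$ depends only on $\gamma$ and $[M]$.

We use the following known facts.
\begin{itemize}
\item[(K)] The determinant $K_1(\Lambda)\to\Lambda^\times$ is an isomorphism \cite{BMS}. A unit whose values at all characters have modulus one is $\pm t^i$ (Kronecker, Higman).
\item[(L)] $L^s_{2n}(G)$ is detected by the multisignature and, for $n$ odd, the Arf invariant of the augmented form. For $n$ odd, $L^s_{2n+1}(G)$ is zero if $m$ is odd. If $m$ is even it is $\z/2$, generated by the obstruction $\omega$ of the product of the Kervaire problem with a circle representing $t$. See \cite[p.~227]{HT} and \cite[\S13A]{Wall}.
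\item[(D)] An even symmetric form of unit determinant over the $2$-adic integers $\z_2$ has determinant $\equiv\pm1\pmod8$ if and only if its mod $2$ quadratic form has Arf invariant zero (cf.\ \cite{Lev}).
\end{itemize}

\subsection{Surgery on frames}
A \emph{frame} is a tuple $u=(u_1,\dots,u_k)$ of pairwise orthogonal isotropic elements for which there are $v_j$ with $\lambda(u_i,v_j)=\delta_{ij}$. By adding multiples of the $u_i$, the $v_j$ can be made into a frame. Two frames $u,v$ of the same length are \emph{dual} if $\det\lambda(u_i,v_j)$ is $\pm$ a power of $t$.

If $X$ is marked, a frame $u$ in $Q(X)$ is represented by disjoint embeddings of $S^n\times D^n$ \cite[Theorem 5.2]{Wall}. Let $X_u$ be the result of surgery on them.

\begin{lem}\label{lem:frame}
The isomorphism class of $X_u$ depends only on $u$, and $X_u\cong X_v$ if $u$ and $v$ are dual. Moreover $X\cong X_u\sharp W_k$, and $Q(X_u)$ is isometric to the orthogonal complement of the span of $u$ and $v$.
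\end{lem}

\begin{proof}
Glue the traces of the surgeries on $u$ and on $v$ along $X$. This is a cobordism with $k$ handles of each of the indices $n$ and $n+1$, and incidence matrix $\lambda(u_i,v_j)$. By (K) it is an $s$-cobordism. Keeping the embeddings for $v$ fixed, we see that those for $u$ do not matter. If $\lambda(u_i,v_j)=\delta_{ij}$, the Whitney trick makes $u$ and $v$ the standard spheres of an embedded punctured $W_k$. This gives the last statement.
\end{proof}

\section{Model manifolds}\label{sec:model}

A quadratic module $Q_0$ is called \emph{minimal} if it has the following form.
\begin{itemize}
\item For $n$ even, $Q_0=(\Lambda/N)x\oplus(\Lambda/N)y\cong I^2$, with $x,y$ isotropic and $\lambda(x,y)=t-1$.
\item For $n$ odd, $Q_0=\z x\oplus\z y$ with trivial action, $\lambda(x,x)=\lambda(y,y)=0$ and $\lambda(x,y)=N$. Any $\mu$ is allowed.
\end{itemize}
In the second case the values of $\mu$ are self-conjugate. So they are combinations, with coefficients mod $2$, of $1$ and (for $m$ even) $t_0$.

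\begin{prop}\label{prop:model}
Let $M$ be marked, of signature zero if $n$ is even. There is a marked manifold $M_0$ with the same $\gamma$ and $[M_0]=[M]$ such that $Q(M_0)$ is minimal, unless $n$ is odd, $m$ is even and $\kappa(M)=1$. In that case there is one with $Q(M_0)=Q_0\perp H'$, where $Q_0$ is minimal.
\end{prop}

\begin{proof}
By Lemma \ref{lem:frame} it suffices to bring $Q=Q(M)$ into this form up to adding copies of $H$. So we may stabilize $M$ freely.

\smallskip
\emph{Step 1: two chain maps.} Let $C$ be the based chain complex of $\widetilde M$. Let $D$ be the standard resolution of $\z$, with $D_i=\Lambda$, and with $\partial_i=t-1$ for $i$ odd and $\partial_i=N$ for $i$ even. Put $\theta=\partial_{n+1}$ and $J=\theta\Lambda$. Let $D'$ be the part of $D$ in degrees $\le n$ and let $D''=(D')^{2n-*}$. Then $H_n(D')=J$ and $H_n(D'')=\Lambda/\partial_n\Lambda$.

As $C$ is exact in degrees $0<*<n$, there is a chain map $i\colon D'\to C$ inducing the identity on $H_0$. There is also such a map $c\colon C\to D$. The cocycle $c_n\partial\colon C_{n+1}\to J$ is a coboundary, because
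$$H^{n+1}(M;J)\cong H_{n-1}(G;J)\cong H_{2n}(G;\z)=0.$$
Correcting $c_n$ by a map into $J$, we obtain a chain map $c'\colon C\to D'$. Its dual, followed by Poincar\'e duality, is a chain map $j\colon D''\to C$ inducing an isomorphism on $H_{2n}$.

Put $x=i_*(\theta)$ and $y=j_*(1)$ in $Q$. After adjusting the sign of $j$ we have $\lambda(x,y)=c'_*i_*(\theta)$. As a map into $D$, the composite $c'i$ is homotopic to the inclusion. So it acts on $J$ by an element of $1+\theta\Lambda$, and
$$\lambda(x,y)\equiv\theta\pmod{\theta^2\Lambda}.$$

By changing $i$ and $j$ in degree $n$ we may add arbitrary elements of $\theta Q$ to $x$ and $y$. Using new hyperbolic planes, we may therefore change $\lambda(x,y)$, $\mu(x)$ and $\mu(y)$ independently by elements of $\theta\bar\theta\Lambda=\theta^2\Lambda$. Thus we arrange $\lambda(x,y)=\theta$. For $n$ odd, $x$ and $y$ now span a minimal module $Q_0$.

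\smallskip
\emph{Step 2: $n$ even.} Since $Nx=Ny=0$, the ideals $\lambda(x,Q)$ and $\lambda(y,Q)$ lie in $I$, and so $\mu(x),\mu(y)\in I/\Gamma$. The group $I/(I\cdot I+\Gamma)$ is zero for $m$ odd. For $m$ even it is $\z/2$, detected by $\chi\bmod4$. So we can make one of $x,y$ isotropic, unless $m$ is even and $\chi\mu(x)\equiv\chi\mu(y)\equiv2\pmod4$.

Suppose this happens. The lattice $H_n(M;\z^\chi)/\mathrm{Tors}$ is unimodular. Its signature is zero, as $M$ and its double cover have signature zero. The image $\cL$ of $Q$ in it is even, and has index at most $|H_n(G;\z^\chi)|=2$. So the discriminant group $\cL^*/\cL$ has order at most $4$. The elements $x/2,y/2\in\cL^*$ generate a copy of $(\z/2)^2$ in it, on whose three non-zero elements the discriminant quadratic form takes the value $1/2\in\q/\z$. Milgram's formula \cite[Appendix 4]{MH} gives signature $\equiv4\pmod8$, a contradiction.

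So we may assume that one of $x,y$ is isotropic. The other becomes isotropic on adding a suitable multiple of the first. Hence $x$ and $y$ again span a minimal module $Q_0$.

\smallskip
\emph{Step 3: the complement.} Let $E=D'\oplus D''$, identified with $E^{2n-*}$ by exchanging the summands. Pull back the duality equivalence $C\to C^{2n-*}$ along $(i,j)\colon E\to C$. The resulting self-map of $E$ is $\pm1$ on $H_0$ and $H_{2n}$. On $H_n$ it is triangular with diagonal entries $\pm1$, since $\lambda(x,y)=\theta$ and one of $\lambda(x,x),\lambda(y,y)$ vanishes.

It follows that $Q=Q_0\perp Q_1$, with $Q_1$ non-singular, and that $Q_1$ is the only homology of the cone of $(i,j)$. Thus $Q_1$ is $\z$-free of finite projective dimension, hence projective, and it is stably free. After stabilizing, choose a basis of $Q_1$ for which $E\oplus Q_1[n]\to C$ is a simple equivalence.

The value at a character of the torsion of a self-equivalence is the alternating product of its determinants on homology. Poincar\'e duality is simple \cite[Theorem 2.1]{Wall}, and $E$ contributes only signs. So all character values of $\det(\lambda|Q_1)$ have modulus one, and $\lambda|Q_1$ is simple by (K). Therefore $Q_1$ defines an element of $L^s_{2n}(G)$. (For $n=3,7$, first lift $\mu$ to $\Lambda/\Gamma$ on a basis.)

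The multisignature of $Q$ vanishes by the $G$-signature theorem. That of $Q_0$ vanishes because $Q_0$ has an invariant Lagrangian. By (L), $Q_1$ is stably hyperbolic or, for $n$ odd, stably $H'$.

\smallskip
\emph{Step 4: the summand $H'$.} For $n=3,7$ we have $H'=H$. For other odd $n$, suppose that $\ep\mu(z)\ne0$ for some $z\in Q_0$. This is automatic for $m$ odd, since $\mu(x+y)-\mu(x)-\mu(y)=N$. Then $\mu(z)$ is $1$ or $t_0$, and accordingly $e'+z$ or $e'+t_0f'+z$ is a frame in $Q_0\perp H'$. So $Q_0\perp H'\cong Q_0'\perp H$. Here $Q_0'$ is a unimodular lattice of rank two with trivial action, hence is minimal.

In the remaining case $m$ is even and $\ep\mu|Q_0=0$. Then $\kappa(M)$ is the Arf invariant of $Q_1$.
\end{proof}

\section{The surgery obstruction}\label{sec:ob}

\subsection{A criterion for cancellation}
Our aim is the following.

\begin{prop}\label{prop:cancel}
Let $M$ be marked and $Q'=Q(M)$. For $n$ even, assume $Q'=Q_0\perp H^r$ with $Q_0$ minimal and $r\ge0$. For $n$ odd, assume that $Q'$ contains $H$ or $H'$. Then $M'\sharp W_1\cong M\sharp W_1$ implies $M'\cong M$.
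\end{prop}

Let $Q=Q'\perp H$, with $e,f$ the basis of the last summand. For frames of length one in $Q$, write $u\sim u'$ if $X_u\cong X_{u'}$ for every marked $X$ and every isometry $Q\cong Q(X)$. It suffices to show $u\sim e$ for every such frame $u$.

The relation $\sim$ is preserved by isometries of $Q$. Dual frames are equivalent, so $e\sim f$ and $u\sim\pm t^iu$. Call an isometry $\sigma$ a \emph{move} if $\sigma e\sim e$. Then $\sigma u\sim e$ if and only if $u\sim e$, so we may apply moves to $u$ at will. An isometry which fixes $e$ or $f$, or interchanges them up to sign, is a move.

If $w$ is isotropic, $\lambda(z,w)=0$ and $c\in\Lambda$ represents $\mu(z)$, the transvection
$$\sigma_{w,z,c}(v)=v+\lambda(v,w)z-(-1)^n\bigl(\lambda(v,z)+c\lambda(v,w)\bigr)w$$
is an isometry. It fixes everything orthogonal to $w$ and $z$.

\begin{lem}\label{lem:key}
Let $y\in Q'$ be isotropic, and let $\fc=\lambda(Q',y)$. Let $u\in Q$ be a frame such that $\lambda(u,f)\equiv1\pmod\fc$, and such that $\lambda(u,f)$ and $\lambda(u,y)$ generate $\Lambda$. Then $u\sim e$.
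\end{lem}

\begin{proof}
Write $r\lambda(u,f)-s\lambda(u,y)=1$. Then $r\equiv1\pmod\fc$, so $\lambda(z,y)=r-1$ for some $z\in Q'$. Add a hyperbolic plane with basis $e_2,f_2$, and choose $c\in\Lambda$ such that $e_2+z+cf_2$ is isotropic. In the sequence
$$(u,e_2),\quad(f-\bar sf_2,\ \bar rf_2-y),\quad(e,\ e_2+z+cf_2),\quad(f,f_2)$$
each pair consists of orthogonal isotropic elements. The matrix of $\lambda$ between two consecutive pairs has determinant $1$. So consecutive pairs are dual frames, and Lemma \ref{lem:frame} gives
\[X_u\cong(X\sharp W_1)_{(u,e_2)}\cong(X\sharp W_1)_{(f,f_2)}\cong X_f\cong X_e.\qedhere\]
\end{proof}

The second hypothesis of Lemma \ref{lem:key} will come from the next lemma, whose proof is given in \S\ref{subsec:gp}.

\begin{lem}\label{lem:gp}
Let $\delta\in\Gamma$. Let $x,y\in Q'$ be isotropic, and suppose that every maximal ideal containing $\lambda(x,y)$ contains $\delta$. Let $u\in Q$ be a frame with $\lambda(u,f)$ invertible modulo $\delta$. Then, by moves which leave $\lambda(u,f)$ unchanged modulo $\delta$, we can arrange that $\lambda(u,f)$ and $\lambda(u,y)$ generate $\Lambda$.
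\end{lem}

\subsection{Proof of Proposition \ref{prop:cancel}}

\subsubsection{$n$ even}
Let $x,y$ be the standard generators of $Q_0$, and put $\delta=t-t^{-1}$. Then $\fc=I\ni\delta$, and $\Lambda/\delta$ is $\z$ for $m$ odd and $\z[\z/2]$ for $m$ even. By Lemmas \ref{lem:gp} and \ref{lem:key}, it suffices to arrange $\ep\lambda(u,f)=1$ and, for $m$ even, $\chi\lambda(u,f)=\pm1$.

The form $\ep\lambda$ vanishes on $Q_0$. So $u$ gives a primitive isotropic vector in the integral hyperbolic lattice of rank $2r+2$. If $r=0$ this vector is $\pm e$ or $\pm f$. If $r>0$, Eichler's criterion \cite[Proposition 3.3]{GHS} says that it is carried to $e$ by integral transvections $\sigma_{e,z,c}$ and $\sigma_{f,z,c}$, and these extend to moves. In either case we get $\ep\lambda(u,f)=1$.

Let $m$ be even, and write $\langle v\rangle=\chi\lambda(u,v)$. Then $\langle f\rangle$ is odd, while $\langle x\rangle$ and $\langle y\rangle$ are even. Consider the moves $\sigma_{w,kz,0}$, where $w\in\{x,y\}$, $k\in\z$, and $z$ is a standard basis vector of $H^{r+1}$. They preserve $\ep\lambda(u,f)$. Choose $u$ in its orbit under these moves so that $d=|\langle f\rangle|$ is least.

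The move $\sigma_{y,kf,0}$ adds $2k\langle f\rangle$ to $\langle x\rangle$ and fixes $\langle f\rangle$. So we can achieve $|\langle x\rangle|<d$. The move $\sigma_{x,ke,0}$ adds $k\langle x\rangle$ to $\langle f\rangle$, so minimality then forces $\langle x\rangle=0$. By the symmetric argument, $2d$ divides $\langle y\rangle$ for every element of the orbit with $|\langle f\rangle|=d$.

When $\langle x\rangle=0$, the move $\sigma_{x,z,0}$ fixes $\langle f\rangle$ and adds $2\langle z\rangle$ to $\langle y\rangle$. So $d$ divides every $\langle z\rangle$. Thus $d$ divides $\chi\lambda(u,Q)=\z$, and $d=1$.

\subsubsection{$n$ odd}
Let $e',f'$ be the standard basis of the given plane in $Q'$. Put $x=2e'$ and $y=\eta e'+2f'$. These are isotropic, since $4,2\eta,\eta^2\in\Gamma$. We have $\lambda(x,y)=4$ and $\fc=(2,\eta)$. The ring $\Lambda/\fc$ is $\mathbb F_2$ or $\mathbb F_2[\z/2]$, so its units are powers of $t$.

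Let $\fm=(2,t-1)$. We first arrange $\lambda(u,f)\notin\fm$. If this fails and $\lambda(u,e)\notin\fm$, interchange $e$ and $f$. If both lie in $\fm$, apply $\sigma_{e,z,c}$ for some $z\in Q'$ with $\lambda(u,z)\notin\fm$.

Among the maximal ideals containing $2$, only $\fm$ contains $\eta$. Apply Lemma \ref{lem:avoid} below to the others, with $\delta=\eta$, $(w,w')=(e,f)$ and $S=Q'$. This makes $\lambda(u,f)$ invertible modulo $2$. After multiplying $u$ by a power of $t$, we have $\lambda(u,f)\equiv1\pmod\fc$. Now Lemma \ref{lem:gp} with $\delta=2$, followed by Lemma \ref{lem:key}, gives $u\sim e$.\qed

\subsection{The last summand for $n$ odd}
The group $L^s_{2n+1}(G)$ acts on the smooth simple structure set of $M$ \cite[\S10]{Wall}. For $m$ even, write $\omega M$ for the marked manifold obtained from $M$ by the action of $\omega$.

\begin{prop}\label{prop:last}
Let $n$ be odd, let $Q(M)=Q_0$ be minimal, and let $\widetilde M\cong W_1\sharp\Sigma$.
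\begin{enumerate}
\item If $M'\sharp W_1\cong M\sharp W_1$, then $M'\cong M$, or $m$ is even and $M'\cong\omega M$.
\item Let $m$ be even. Then $\omega M$ and $M$ are homeomorphic as marked manifolds. They are isomorphic if $n\in\{3,7,15,31,63\}$, or $\kappa(M)=\infty$, or $8\nmid m$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $X=M\sharp W_1$. Then $M'\cong X_u$ for a frame $u=u_0+z$, with $u_0=\alpha e+\beta f$ and $z\in Q_0$. The integers $\ep(\alpha)$, $\ep(\beta)$ and the ideal $\ep\lambda(z,Q_0)\subset m\z$ generate $\z$. Interchanging $e$ and $f$ if necessary, assume $\ep(\beta)\ne0$.

For $z'\in Q_0$ the move $\sigma_{e,z',c}$ fixes $\beta$, and modulo $\ep(\beta)$ it adds $\ep\lambda(z,z')$ to $\ep(\alpha)$. So we can make $\ep(\alpha)$ and $\ep(\beta)$ coprime. Then $\alpha$ and $\beta$ generate $\Lambda$, since a maximal ideal containing both cannot contain $N$, and so contains $I$. We regard these moves as changing the splitting $Q(X)=Q_0\perp H$; we still have $X_f\cong M$ and $X_u\cong M'$.

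Let $\mu_0\colon H\to\Lambda/\Gamma$ be the standard refinement, also for $n=3,7$. Choose $v\in H$ with $\lambda(u_0,v)=1$. As $H$ has Arf invariant zero, we may assume that $\ep\mu_0(v)$ is even, after replacing $v$ by $v+u_0$ if necessary. Since $\lambda(u_0,u_0)=0$, the value $\mu_0(u_0)$ is self-conjugate. If $\ep(r)$ is even, then $r\bar r\in\Gamma$, and so $\mu_0(v+ru_0)=\mu_0(v)+r$. We may therefore assume $\mu_0(v)=0$.

Now $v$ is dual to $u$, and $v=\varphi(e)$ for an isometry $\varphi$ of $(H,\mu_0)$. By (K), $\varphi$ is simple. By the construction in \cite[Theorem 6.5]{Wall}, $X_v$ is obtained from $M$ by the action of $[\varphi]\in L^s_{2n+1}(G)$. Now use (L).

(2) In the interior of $M\times[0,1]$, replace a neighborhood $S^1\times D^{2n}$ of a circle representing $t$ by the product of $S^1$ with the Kervaire plumbing. This gives a topological normal cobordism from $M$ to itself with obstruction $\omega$. So $\omega M$ is homeomorphic to $M$. For $n\in\{3,7,15,31,63\}$ the Kervaire sphere of dimension $2n-1$ is standard \cite{KM,Br,BJM,LWX}, and the construction is smooth. Assume from now on that $n$ is not in this list.

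We claim that a frame $u=\alpha e+\beta f\in H$ with $\ep(\alpha)\chi(\alpha)\equiv\pm3\pmod8$ satisfies $X_u\cong\omega M$. It is enough to show that the formation $(H;\Lambda f,\Lambda u)$ is non-zero in the $L$-group. If it were zero, it would be stably isomorphic to the boundary of a quadratic form $\psi$ on a free module \cite[\S9]{Ran}. Dividing by the sum of the two Lagrangians gives $\Lambda/\alpha\cong\mathrm{Coker}(\psi+\psi^*)$. So the even integral forms defined by $\ep\psi$ and $\chi\psi$ have determinants $\pm\ep(\alpha)$ and $\pm\chi(\alpha)$. But $\ep\psi\equiv\chi\psi\pmod2$, which contradicts (D). This proves the claim, and it remains to find such a $u$ with $u\sim e$.

If $\kappa(M)=\infty$, there is $z\in Q_0$ with $\mu(z)=c\in\{1,t_0\}$. Take $u=(1+\eta)e+c\eta f$, for which $\ep(\alpha)\chi(\alpha)=-3$. The frame $ce+f+z$ is dual to both $u$ and $e$.

Otherwise $\mu(Q_0)\subset\{0,1+t_0\}$. The coefficient of $1$ in $\mu$ is the quadratic form of $\widetilde M$, which is hyperbolic. So we can choose the basis $x,y$ of $Q_0$ with $y$ isotropic. Suppose $8\nmid m$, and choose $k$ with $km\equiv4\pmod8$. Take $u=(1+kN)e+2Nf$, for which $\ep(\alpha)\chi(\alpha)\equiv5\pmod8$. After the move $\sigma_{e,x,c}$ we have
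$$\lambda(u,f)=1+k'N\quad(k'\in\z),\qquad\lambda(u,y)=-2mN.$$
These generate $\Lambda$, because $\Lambda/(1+k'N)=\z/(1+k'm)$ and $m$ is even. Lemma \ref{lem:key} applies with $\fc=N\Lambda$, and gives $u\sim e$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and the corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\gamma$ and a class in $\tr^{-1}[\Sigma]$. For $n$ even its signature is zero. Let $M_0$ be its model from Proposition \ref{prop:model}. By Lemma \ref{lem:stable}, the universal cover of $M_0\sharp W_r$ is $W_g\sharp\Sigma$ with $g=g_0+rm$. Here $g_0=m-1$ for $n$ even and $g_0=1$ for $n$ odd, except that $g_0=m+1$ when $\kappa=1$. This realizes the class for every $g$ with $m\mid g+(-1)^n$, except for $g=1$ when $\kappa=1$.

Conversely, let $n$ be odd, $m$ even and $g=1$. By the Lefschetz formula $G$ acts trivially on $Q(M)=\z^2$. So $\lambda$ takes values in $N\Lambda$, the form $\ep\lambda$ is zero mod $2$, and $\kappa\ne1$. This determines the image of $\Phi$.

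Let $M$ be any quotient of $W_g\sharp\Sigma$ in the given orbit. By Lemma \ref{lem:stable} and the Euler characteristic, $M\sharp W_k\cong M_0\sharp W_{r+k}$ for some $k$. Proposition \ref{prop:cancel} cancels the summands one at a time. It yields $M\cong M_0\sharp W_r$, unless $n$ is odd and $g=1$. In that case it yields $M\sharp W_1\cong M_0\sharp W_1$, and Proposition \ref{prop:last} completes the proof.
\end{proof}

Corollary \ref{cor:module} follows from this proof, since $\Phi$ is unchanged by equivariant connected sum with copies of $S^n\times S^n$.

\begin{proof}[Proof of Corollary \ref{cor:exist}]
The divisibility is necessary by \cite[Theorem 1.1]{SY}. For the converse we use the Kahn--Priddy theorem, as Crowley and Hambleton \cite{CH} do for Kervaire manifolds. The transfer $\Omega^{\mathrm{fr}}_{2n}(BG)\to\Omega^{\mathrm{fr}}_{2n}$ has all multiples of $m$ in its image. For $p\mid m$, its restriction to $\Omega^{\mathrm{fr}}_{2n}(B\z/p)$ is $m/p$ times the transfer for $\z/p$, which is onto the $p$-primary part \cite{KP}. As $m$ is square-free, the transfer is onto. Homotopy spheres are stably parallelizable \cite{KM}, so $\tr^{-1}[\Sigma]\subset\Omega_{2n}(B_0)$ is not empty. Apply Theorem \ref{thm:main}(1).
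\end{proof}

\subsection{General position}\label{subsec:gp}
The proof of Lemma \ref{lem:gp} consists of three applications of the following lemma.

\begin{lem}\label{lem:avoid}
Let $\delta\in\Gamma$, and let $F$ be a finite set of maximal ideals not containing $\delta$. Let $u,w,w'\in Q$ with $w$ isotropic, and let $S\subset Q$ be a subset orthogonal to $w$ and $w'$. Suppose that for each $\fp\in F$ we have $\lambda(w,w')\notin\fp$, and $\lambda(u,v)\notin\fp$ for some $v\in S\cup\{w,w'\}$. Then by transvections $\sigma_{w,z,c}$, with $z$ in the span of $S$, we can arrange $\lambda(u,w')\notin\fp$ for all $\fp\in F$, without changing $\lambda(u,w')$ modulo $\delta$.
\end{lem}

\begin{proof}
For $r\in\Lambda$, the transvection $\sigma_{w,0,\delta r\bar r}$ changes $\lambda(u,w')$ by $\pm\delta r\bar r\lambda(u,w)\lambda(w,w')$. Consider those $\fp\in F$ which do not contain both $\lambda(u,w)$ and $\lambda(u,w')$. At each of them at most one residue of $r\bar r$ has to be avoided. If $\fp=\bar\fp$, take $r\equiv0$ or $1$ modulo $\fp$. If $\fp\ne\bar\fp$, then $\Lambda/\fp$ has at least three elements. Take $r\equiv1$ modulo $\bar\fp$, and choose $r$ modulo $\fp$ so as to meet the conditions at both $\fp$ and $\bar\fp$. The Chinese remainder theorem deals with all these ideals at once.

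Treat the remaining $\fp\in F$ one at a time. We have $\lambda(u,w)\in\fp$, and $\lambda(u,z)\notin\fp$ for some $z\in S$. Let $c$ represent $\mu(z)$. Choose $r$ such that $\bar r$ lies in $\delta\Lambda$ and in all other members of $F$, but not in $\fp$. Then $\sigma_{w,rz,r\bar rc}$ changes $\lambda(u,w')$ by
$$\pm\bar r\bigl(\lambda(u,z)+rc\lambda(u,w)\bigr)\lambda(w,w').$$
This lies in every member of $F$ except $\fp$. The value $\lambda(u,w)$ is unchanged, and the values of $\lambda(u,\cdot)$ on $S$ change by multiples of it. So the hypothesis persists at the ideals still to be treated.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gp}]
In this proof we consider only maximal ideals not containing $\delta$. Let $Z(r)$ be the set of those which contain $r$. Choose one above each minimal prime not containing $\delta$, and call the resulting finite set $F_0$. Since $\Lambda$ has dimension one, $Z(r)$ is finite if it is disjoint from $F_0$. Let $Q''$ be the orthogonal complement of $x$ and $y$ in $Q'$. Locally at each ideal under consideration, $Q'$ is spanned by $x$, $y$ and $Q''$.

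First apply Lemma \ref{lem:avoid} with $(w,w')=(e,f)$, $S=Q'$ and $F=F_0$. The transvections fix $e$, and afterwards $Z_1=Z(\lambda(u,f))$ is finite.

Next apply it with $(w,w')=(x,y)$, $S=Q''\cup\{f\}$ and
$$F=F_0\cup\{\fp\in Z_1\mid\lambda(u,Q')\not\subset\fp\}.$$
The transvections fix $f$, and afterwards $Z_2=Z(\lambda(u,y))$ is finite and disjoint from $F$. If $\fp\in Z_1\cap Z_2$, then $\lambda(u,f^\perp)\subset\fp$ held before this step, and so it still holds. As $u$ is a frame, $\lambda(u,e)\notin\fp$.

Finally apply the lemma with $(w,w')=(e,f)$, $S=\emptyset$ and $F=Z_2$. The transvections fix $e$ and $y$. Afterwards $Z(\lambda(u,f))$ and $Z(\lambda(u,y))$ are disjoint. Since $\lambda(u,f)$ is still invertible modulo $\delta$, the two elements generate $\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

In this section $n$ is odd, $n\notin\{3,7,15,31,63\}$ and $8\mid m$. We work with the normal type $B_0=BG\times\bo$.

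\subsection{The two manifolds}
Let $L=L^n(m;1,\dots,1)$, and let $\xi$ be an $(n+1)$-plane bundle over $L$ with $TL\oplus\xi$ trivial. The sphere bundle $M=S(\xi)$ is marked. It bounds the disc bundle, so $[M]=0\in\Omega_{2n}(B_0)$. Put
$$X=M\sharp W_1,\qquad u=(1+\eta)e+\eta f,\qquad M'=X_u.$$
The traces of the surgeries on $f$ and $u$ form a $B_0$-bordism $W$ from $M$ to $M'$. By Lemma \ref{lem:stable}, $M$ and $M'$ are quotients of $S^n\times S^n$ with the same image under $\Phi$.

\begin{lem}\label{lem:V}
If $M\cong M'$, there is a closed $(2n+1)$-dimensional $B_0$-manifold $V$ with the following properties.
\begin{enumerate}
\item $H_n(V;\z^\chi)$ is torsion-free.
\item $H_n(V;\z)\cong\z/3\oplus\z/k$ for some multiple $k$ of $m$. If $k\ne0$, the second summand has a generator with self-linking $\pm d/k$, where $d\equiv1\pmod m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h\colon M\to M'$ be an isomorphism. It preserves the $B_0$-structures up to an element of $A=[L,\Omega P]$. Since $SO\to\Omega P$ is $n$-connected, this element lifts to $[L,SO]$. Since $\xi$ has rank $n+1$, each element of $[L,SO]$ is the stable class of an automorphism of $\xi$. Such an automorphism induces a diffeomorphism of $M$ which changes the stable framing by that element. After composing with it, we may assume that $h$ preserves the $B_0$-structures.

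Let $y\subset M$ be a fiber and $s\subset M$ a section. Then $H_n(M)=\z s\oplus\z y$ with $s\cdot y=1$, and $H_{n-1}(M)=0$. Also $H_n(M;\z^\chi)=\z/2$ is generated by $y$. Let $W_y$ be the trace of surgery on $y$, with other end $M_y$. The exact sequences of $(W_y,M)$ and $(W_y,M_y)$ give
$$H_n(M_y)=H_{n-1}(M_y)=0,\qquad H_n(M_y;\z^\chi)=0.$$
By duality $H_{n-1}(M_y;\z^\chi)$ is torsion-free.

Let $U=(-W_y)\cup_MW\cup_hW_y$. This is a $B_0$-bordism from $M_y$ to itself. Let $V$ be obtained by identifying its ends. For either coefficient system there is an exact sequence
\begin{equation}\label{eqn:V}
0\to H_n(U)\to H_n(V)\to H_{n-1}(M_y).
\end{equation}
Identify $Q(M')=u^\perp/u$ with $Q(M)$, and let $y'=h_*y$. The cobordism $U$ has middle level $X$. It has two $n$-handles with belt spheres $f,y$, and two $(n+1)$-handles attached along $u,y'$. The incidence matrix is $\mathrm{diag}(1+\eta,\lambda(y',y))$, and $\lambda(y',y)$ is a multiple of $N$.

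Applying $\chi$ gives $H_n(U,M_y;\z^\chi)=\z$. The group $H_n(U;\z^\chi)$ embeds in it, and (1) follows from \eqref{eqn:V}.

In integral homology write $y'=ks+dy$. The classifying map satisfies $c_*(z)=(z\cdot y)\,c_*(s)$ for $z\in H_n(M)$, where $c_*(s)$ generates $H_n(G)=\z/m$. As $y'$ is spherical, $m\mid k$. Transporting the formula by $h$ gives $c_*(z)=(z\cdot y')\,c_*(s)$ for $z\in H_n(M')$. Taking $z=s$ shows $d\equiv1\pmod m$.

Applying $\ep$ to the incidence matrix gives $H_n(V)=H_n(U,M_y)=\z/3\oplus\z/k$, with the second summand generated by $s$. Finally $ks=y'-dy$ in $H_n(X)$, where $y'$ bounds above $X$ and $y$ bounds below $X$. A copy of $s$ pushed below $X$ meets the resulting chain with intersection number $\pm d$. So the self-linking of $s$ is $\pm d/k$.
\end{proof}

\subsection{A null-bordism}

\begin{lem}\label{lem:Y}
There is $a(n)\ge3$ with the following property. Let $2^{a(n)}\mid m$, and let $V$ be a closed $(2n+1)$-dimensional $B_0$-manifold. Then there are homotopy spheres $\Sigma_1,\Sigma_2$ such that $V\sqcup\Sigma_1\sqcup(S^1\times\Sigma_2)$ bounds over $B\z/2\times\bo$, where $V$ maps to $B\z/2$ through $BG$.
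\end{lem}

\begin{proof}
Let $K_a=B\z/2^a$, with its standard cells and $1$-skeleton $S^1$. The projection $K_{a+b}\to K_a$ multiplies cellular $i$-chains by $2^{b[i/2]}$. Consider the $2$-localized groups $H_i(K_a,S^1;\om_j)$ with $i+j=2n+1$ and $i\ge2$. If $i$ is odd, every multiple of $2^a$ is a boundary. If $i$ is even, the coefficient group is finite. So for given $a$ and large $b$ the projection induces zero on all these groups.

By the Atiyah--Hirzebruch spectral sequence, a composite of $2n$ such projections induces zero on $\om_{2n+1}(-,S^1)_{(2)}$. The cokernel of $\om_{2n+1}(S^1)\to\om_{2n+1}(K_1)$ is a $2$-group. Hence for large $a$ the image of $\om_{2n+1}(K_a)$ in $\om_{2n+1}(K_1)$ comes from
$$\om_{2n+1}(S^1)=\om_{2n+1}\oplus\om_{2n}.$$
Elements of the first summand are represented by homotopy spheres \cite{Wallodd}. The same holds for the second, since the Kervaire invariant vanishes in dimension $2n$ \cite{KM,Br,HHR}.
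\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $2^{a(n)}\mid m$ and suppose $M\cong M'$. Take $V$ from Lemma \ref{lem:V} and a null-bordism $Y$ from Lemma \ref{lem:Y}. By surgery we may assume that $\pi_1(Y)=\z/2$ and that $\widetilde Y$ is $n$-connected. For both coefficient systems $H_n(\partial Y)=H_n(V)$.

Let $\cL_+$ and $\cL_-$ be $H_{n+1}(Y;\z)$ and $H_{n+1}(Y;\z^\chi)$ modulo the radicals of their intersection forms. Both lattices are even, since the Wu class $v_{n+1}$ of $\bo$ vanishes for $n\ne1,3,7$.

We have $H_n(Y;\z^\chi)=0$. The map $H_n(V;\z)\to H_n(Y;\z)$ factors through $H_n(G)\to H_n(\z/2)$, which is zero. So in both cases $H_n(\partial Y)\to H_n(Y)$ is zero, and the torsion of $H^{n+1}(Y)$ restricts to zero on $\partial Y$. The exact sequence of $(Y,\partial Y)$ therefore identifies the discriminant form of $\cL_\pm$, up to sign, with the linking form on the torsion of $H_n(V)$.

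In particular $\cL_-$ is unimodular. By (D), its mod $2$ quadratic form has Arf invariant $0$.

If $k=0$, then $\det\cL_+=\pm3$. If $k\ne0$, the $2$-part of the discriminant group is cyclic, so $\cL_+\otimes\z_2=\cL_0\perp\langle b\rangle$ with $\cL_0$ unimodular. The linking form gives $r^2/b\equiv\pm d/k\pmod{\z_2}$ for a unit $r$. Since $8\mid k$ and $d\equiv1\pmod8$, we get $k/b\equiv\pm1\pmod8$. As $\det\cL_+=\pm3k$, this gives $\det\cL_0\equiv\pm3\pmod8$. In both cases the mod $2$ quadratic form of $\cL_+$ vanishes on its radical and has Arf invariant $1$.

Now compare the two forms on $\pi=\pi_{n+1}(Y)$. The self-intersection numbers of an immersed sphere with coefficients $\z$ and $\z^\chi$ differ by $0$ or $\pm4$ at each double point. So the two mod $2$ quadratic forms pull back to the same function $\phi$ on $\pi$. As $H_{n+1}(\z/2;\z)=0$, the map $\pi\to\cL_+$ is onto. So $\phi$ vanishes on its radical and has Arf invariant $1$.

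As $H_{n+1}(\z/2;\z^\chi)=\z/2$, the image $E$ of $\pi$ in $\cL_-/2$ has codimension at most one. The form is alternating, so $E^\perp\subset E$, and $E^\perp$ is the radical of $E$. The quadratic form vanishes on $E^\perp$. Hence the Arf invariant of $\cL_-/2$ equals that of $E/E^\perp$, which is $1$. This is a contradiction, so $M\not\cong M'$.

The last sentence of the theorem now follows from Theorem \ref{thm:main}.
\end{proof}

\section{Appendix: computation of $\Omega_{2n}(B_\gamma)$}

Assume that $n\le p^2-p-2$ for all primes $p\mid m$. In particular $m$ is odd. The Atiyah--Hirzebruch spectral sequence shows that $A=0$, that $|T|=m^{[n/4]}$, and that $\widetilde{KO}(BG)\to T$ is onto. The $p$-part $T_p$ of $T$ is the corresponding group for the Sylow subgroup $\z/p^a$.

Let $\zeta$ be the standard complex line bundle over $B\z/p^a$. The $p$-part of $-\gamma$ is represented by the real bundle underlying some $\sum_bn_b(\zeta^b-1)$. Put
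$$k=\Bigl[\frac n{2p-2}\Bigr],\qquad d=\sum_{p\nmid b}n_b-(n+1).$$
Let $d_0\in\{0,\dots,p-1\}$ be the residue of $d$, and let $v_p$ be the $p$-adic valuation. Note that $k\le p-2$.

\begin{prop}\label{prop:K}
The kernel of $\tr\colon\Omega_{2n}(B_\gamma)\to\om_{2n}$ is cyclic of order $\prod_{p\mid m}p^{e_p}$, where
$$e_p=\begin{cases}
\min(k,v_p(d))&\text{if }d_0=0,\\
\min(a-1,\ k-d_0,\ v_p(d-d_0))&\text{if }0<d_0<k,\\
0&\text{otherwise.}
\end{cases}$$
For each $\Sigma$, the set $\tr^{-1}[\Sigma]$ is a coset of this kernel.
\end{prop}

\begin{proof}
The map $\om_{2n}\to\Omega_{2n}(B_\gamma)$ is an isomorphism after inverting $m$, and its composite with $\tr$ is multiplication by $m$. The group $\mathrm{Coker}\,J_i$ has no $p$-torsion for $i<2p(p-1)-2$ \cite{Rav}, hence none for $i\le2n$. So $\Sigma$ has order prime to $m$ \cite{KM}, and $[\Sigma]$ lies in the image of $\tr$.

For $n\le i\le2n$, surgery gives an exact sequence $\mathrm{Coker}\,J_i\to\om_i\to\pi_i(\bo)$ (cf.\ \cite[\S4.4]{SY}). So for $p\mid m$ these groups $\om_i$ are $p$-locally torsion-free, and vanish $p$-locally unless $4\mid i$. It follows that the kernel of $\tr$ is the sum over $p\mid m$ of the $p$-torsion subgroups of $\Omega_{2n}(B_\gamma)$.

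Fix $p$, localize at $p$, and call this torsion subgroup $K$. Let $X$ be the Thom spectrum of $\gamma$ over $B\z/p^a$. Its homology is $\z_{(p)}$ in degree zero, $\z/p^a$ in positive odd degrees, and zero otherwise.

\smallskip
\emph{Step 1: reduction to $K$-theory.} Let $r$ be a primitive root modulo $p^2$, and let $\psi=\psi^r$ be the Adams operation. Let $j$ be the fiber of $\psi-1\colon ku\to\tau_{\ge2}ku$. The unit map from the sphere spectrum to $j$ is $(2n+1)$-connected \cite{Rav}. So $\pi_{2n}(X)=j_{2n}(X)$, and $\tau_{<n}MO\langle n+1\rangle=\tau_{<n}j$.

We use the following consequence of the Atiyah--Hirzebruch spectral sequence. If the homotopy of a connective spectrum $F$ in degrees $\le2n$ is torsion-free and lies in even degrees, then $\pi_{2n}(F\wedge X)=\pi_{2n}(F)$. In particular this group is torsion-free.

Taking $F=\tau_{\ge n}MO\langle n+1\rangle$ shows that $K$ injects into $\pi_{2n}(\tau_{<n}j\wedge X)$. Put
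$$E=\pi_{2n+1}(\tau_{\le n}ku\wedge X),\qquad E_1=\pi_{2n+1}(\tau_{[2,n]}ku\wedge X)=\mathrm{Ker}(E\to H_{2n+1}(X)).$$
Since $\tau_{<n}j$ is the fiber of $\tau_{\le n}ku\to\tau_{[2,n]}ku$, we have $\pi_{2n}(\tau_{<n}j\wedge X)=E_1/(\psi-1)E$. Taking $F=\tau_{>n}ku$ shows that $ku_{2n+1}(X)\to E$ and $\pi_{2n+1}(\tau_{\ge2}ku\wedge X)\to E_1$ are onto. So the finite group $\pi_{2n}(X)=j_{2n}(X)$ maps onto $E_1/(\psi-1)E$. This map factors through $K$. Therefore
$$K\cong E_1/(\psi-1)E.$$

\smallskip
\emph{Step 2: the module $E$.} Let $L$ be the $(2n+1)$-dimensional lens space in $B\z/p^a$. Put $x=\zeta-1$ and $h=[n/2]$. Atiyah duality identifies $ku_{2n+1}(L^\gamma)$ with $ku^0(L^V)$, where
$$V=\sum_bn_b(\zeta^b-1)-(n+1)(\zeta-1).$$
This group is generated over $\z_{(p)}[x]$ by the Thom class, and maps onto $E$. The kernel contains the multiples of $x^{h+1}$, which lift to $\tau_{>n}ku$. It also contains the class of the attaching map $S^{2n+1}\to L$ of the next cell. This class is dual to the regular representation $N_a(x)=((1+x)^{p^a}-1)/x$. Since $|E|=p^{a(h+1)}$, there are no further relations. So $E$ is free of rank one over $R/N_a$, where $R=\z_p[x]/x^{h+1}$.

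Put $z=\log(1+x)$, so that $\psi z=rz$, and put $\beta_b=(e^{bz}-1)/(bz)\in R\otimes\q$. On the Thom class of $\zeta^b-1$, the operation $\psi$ is multiplication by
$$(1+\zeta^b+\dots+\zeta^{b(r-1)})/r=\psi(\beta_b)/\beta_b.$$
Hence $E\cong R\beta/N_aR\beta$ compatibly with $\psi$, where $\beta=\beta_1^{-n-1}\prod_b\beta_b^{n_b}$.

Let $w$ be the Artin--Hasse coordinate, defined by $z=\sum_iw^{p^i}/p^i$. Then $x/w$ is a unit of $\z_p[[x]]$. Put $v=w^{p-1}$. In $R\otimes\q$ we have $v^{k+1}=0$ and $z/w=1+v/p$. Thus $(pz)^i=w^i(p+v)^i$ lies in $R\cap p^{i-k}R$. Since $k\le p-2$ and $v_p((i+1)!)\le i/(p-1)$, it follows that $\beta_b$ is a unit of $R$ when $p\mid b$. When $p\nmid b$, the quotient $\beta_b/\beta_1$ is a unit of $R$. So we may replace $\beta$ by $(1+v/p)^{-d}$, and $N_a=p^a\beta_{p^a}/\beta_1$ by $p^{a-1}(p+v)$.

Let $\varrho\in\z_p$ be the $(p-1)$-st root of unity congruent to $r$. The automorphism $z\mapsto\varrho z$ sends $w$ to $\varrho w$, fixes $\beta$, and commutes with $\psi$. On its non-trivial eigenspaces $\psi-1$ is invertible. Its fixed part in $R\beta$ is $\cL=(\z_p[v]/v^{k+1})\beta$. Therefore
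\begin{equation}\label{eqn:K}
K\cong K_\infty/p^{a-1}K',\qquad K_\infty=v\cL/(\psi-1)\cL,
\end{equation}
where $K'$ is the image of $(p+v)v\cL$ in $K_\infty$.

\smallskip
\emph{Step 3: the group $K_\infty$.} From $\psi z=rz$ we get $\psi w=rw(1+cv+\cdots)$, where $c=(1-r^{p-1})/p$ is a unit. So
$$(\psi-1)(v^i\beta)\equiv c(d-i)v^{i+1}\beta\pmod{p\cL+v^{i+2}\cL}.$$
The coefficient vanishes mod $p$ for at most one $i$ with $0\le i<k$. Hence $K_\infty$ is cyclic.

The eigenvalues of $\psi-1$ on $v\cL$ are $r^{i(p-1)}-1$ for $1\le i\le k$, and each has valuation one. So $v\cL/(\psi-1)v\cL$ has order $p^k$. Let $p^s$ be the order of $(\psi-1)\beta$ in this group, so that $|K_\infty|=p^{k-s}$. The only elements of $R\otimes\q$ fixed by $\psi$ are the constants. So $s$ is least with $p^s\in\cL$, that is, with $p^s(1+v/p)^d$ integral. Thus
$$s=\max_{0\le i\le k}\Bigl(i-v_p\tbinom di\Bigr).$$
Here $v_p\binom di$ is $0$ for $i\le d_0$, and is $v_p(d-d_0)$ for $d_0<i\le k$. So $K_\infty=0$ if $d_0\ge k$, and otherwise $|K_\infty|=p^{\min(k-d_0,\,v_p(d-d_0))}$.

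\smallskip
\emph{Step 4: the subgroup $K'$.} In the cyclotomic ring $\z_p[[x]]/N_1$ the operation $\psi^r$ depends only on $r$ modulo $p$, so $\psi w/w=\varrho$ there. Hence $\psi$ acts on $\cL/(p+v)\cL\cong\z/p^{k+1}$ by multiplication by $(\varrho/r)^d$. The element $(\varrho/r)^d-1$ has valuation $1+v_p(d)$, and the image of $v\cL$ is $p\z/p^{k+1}$. Therefore $|K_\infty/K'|=p^{\min(k,v_p(d))}$.

Comparing with Step 3, we get $K'=0$ if $d_0=0$, and $K'=K_\infty$ otherwise. The proposition follows from \eqref{eqn:K}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Theorem \ref{thm:main} and Proposition \ref{prop:K}, the number of actions is $m^{[n/4]}$ times the product over $p\mid m$ of the mean of $p^{e_p}$ on $T_p$. The map $(n_b)\mapsto\gamma$ is a homomorphism onto $T_p$. So we may compute the mean with the $n_b$ uniformly distributed modulo a large power of $p$, and then $d$ is uniformly distributed too.

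On a fixed residue class $d_0$, the mean of $p^{\min(l,v_p(d-d_0))}$ is $1+l(p-1)/p$. Averaging over $d_0$, the mean of $p^{e_p}$ is
$$\frac1p\sum_{d_0=0}^{p-1}\mathbb E\bigl(p^{e_p}\mid d\equiv d_0\bigr).$$
To evaluate it, note that the mean $1+l(p-1)/p$ is taken over all $d$, with $d_0$ fixed. Indeed $p^j\mid d-d_0$ has probability $p^{-j}$, so $p^{\min(l,v_p(d-d_0))}-1$ has mean $\sum_{j=1}^l(p^j-p^{j-1})p^{-j}=l(p-1)/p$. This function vanishes off the class of $d_0$. So $p^{e_p}-1$ is the sum of such functions over $0\le d_0<k$, with $l=k$ for $d_0=0$ and $l=\min(a-1,k-d_0)$ otherwise. The mean of $p^{e_p}$ is therefore
\[1+\frac{p-1}p\Bigl(k+\sum_{d_0=1}^{k-1}\min(a-1,k-d_0)\Bigr)=1+\frac{p-1}p\sum_{i=1}^k\min(a,i).\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJM} M.~G. Barratt, J.~D.~S. Jones and M.~E. Mahowald, \emph{Relations amongst Toda brackets and the Kervaire invariant in dimension $62$}, J. London Math. Soc. \textbf{30} (1984).

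\bibitem{Bass} H. Bass, \emph{Unitary algebraic $K$-theory}, Lecture Notes in Math. 343, Springer, 1973.

\bibitem{BMS} H. Bass, J. Milnor and J.-P. Serre, \emph{Solution of the congruence subgroup problem for $SL_n$ $(n\ge3)$ and $Sp_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES \textbf{33} (1967).

\bibitem{Br} W. Browder, \emph{The Kervaire invariant of framed manifolds and its generalization}, Ann. of Math. \textbf{90} (1969).

\bibitem{CH} D. Crowley and I. Hambleton, \emph{Finite group actions on Kervaire manifolds}, Adv. Math. \textbf{283} (2015); arXiv:1305.6546.

\bibitem{CS} D. Crowley and J. Sixt, \emph{Stably diffeomorphic manifolds and $l_{2q+1}(\z[\pi])$}, Forum Math. \textbf{23} (2011); arXiv:0808.2008.

\bibitem{GHS} V. Gritsenko, K. Hulek and G.~K. Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra \textbf{322} (2009).

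\bibitem{HK} I. Hambleton and M. Kreck, \emph{Cancellation of hyperbolic forms and topological four-manifolds}, J. Reine Angew. Math. \textbf{443} (1993).

\bibitem{HT} I. Hambleton and L.~R. Taylor, \emph{A guide to the calculation of the surgery obstruction groups for finite groups}, Surveys on Surgery Theory, vol.~1, Ann. of Math. Stud. 145, 2000.

\bibitem{HHR} M.~A. Hill, M.~J. Hopkins and D.~C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. \textbf{184} (2016).

\bibitem{KP} D.~S. Kahn and S.~B. Priddy, \emph{Applications of the transfer to stable homotopy theory}, Bull. Amer. Math. Soc. \textbf{78} (1972).

\bibitem{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. \textbf{77} (1963).

\bibitem{Kos} A. Kosi\'nski, \emph{On the inertia group of $\pi$-manifolds}, Amer. J. Math. \textbf{89} (1967).

\bibitem{Kreck} M. Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999).

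\bibitem{Lev} J. Levine, \emph{Polynomial invariants of knots of codimension two}, Ann. of Math. \textbf{84} (1966).

\bibitem{LWX} W. Lin, G. Wang and Z. Xu, \emph{On the last Kervaire invariant problem}, arXiv:2412.10879.

\bibitem{MH} J. Milnor and D. Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem{Ran} A. Ranicki, \emph{An introduction to algebraic surgery}, Surveys on Surgery Theory, vol.~2, Ann. of Math. Stud. 149, 2001.

\bibitem{Rav} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem{SY} Y. Su and J. Yang, \emph{Free cyclic group actions on highly-connected $2n$-manifolds}, arXiv:1911.13186.

\bibitem{Th} C. Thatcher, \emph{On free $\z/p$ actions on products of spheres}, Geom. Dedicata \textbf{148} (2010).

\bibitem{Wall62} C.~T.~C. Wall, \emph{Classification of $(n-1)$-connected $2n$-manifolds}, Ann. of Math. \textbf{75} (1962).

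\bibitem{Wallodd} C.~T.~C. Wall, \emph{Killing the middle homotopy groups of odd dimensional manifolds}, Trans. Amer. Math. Soc. \textbf{103} (1962).

\bibitem{Wall} C.~T.~C. Wall, \emph{Surgery on compact manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
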